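\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Definition]{Remark}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\uF}{\underline{F}}
\newcommand{\uE}{\underline{E}}
\newcommand{\uK}{\underline{K}}
\newcommand{\ub}{\underline{\beta}}
\newcommand{\uFF}{\underline{\mathfrak F}}
\newcommand{\uAA}{\underline{\mathfrak A}}
\newcommand{\uBB}{\underline{\mathfrak B}}
\newcommand{\hBB}{\hat{\underline{\mathfrak B}}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}
\title{Scale dependent gauge transformations and\\ Doplicher-Roberts reconstruction}
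\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an inclusion $\cA\subset\cB$ of local nets with a common canonical field net, Conti and Morsella gave conditions under which the scaling limits $\cA_0$ and $\cB_0$ again have a common canonical field net. We give a short proof of their result which makes no use of the classification of subsystems. When the gauge group of $\cB$ is normal in that of $\cA$, the argument also shows that two of their hypotheses, convergence of the scaling limit and triviality of its superselection structure, can be dropped.
\end{abstract}

\section{Introduction}

In the algebraic approach to quantum field theory, both the charged fields and the short distance behaviour of a theory are derived from its net of observables $\cA$. The Doplicher-Roberts (DR) theorem~\cite{DR} provides a canonical field net $\cF(\cA)$ and a compact gauge group $G(\cA)$. The scaling algebra of Buchholz and Verch~\cite{BV} provides scaling limit nets $\cA_0$. The two constructions need not commute, and their discrepancy describes confinement~\cite{DMV}.

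\medskip
Conti and Morsella~\cite{CM} studied their interplay for subsystems $\cA\subset\cB$ such that $\cF(\cA)=\cF(\cB)$. Their main result is that this property passes to the limit,
\begin{equation}\label{eq:main}
\cF(\cA_0)=\cF(\cB_0),
\end{equation}
if $\cF(\cB_0)$ has trivial superselection structure (definition~\ref{def:prop} below) and one of two further conditions holds. The first is that $\cA_0$ be the fixpoint net of $\cF(\cB)_0$, the scaling limit of $\cF(\cB)$, under some compact group~\cite[thm.\ 4.7]{CM}. The second is that $G(\cB)$ be normal in $G(\cA)$ and that $\cB$ have a convergent scaling limit compatible with $G(\cA)$~\cite[cor.\ 4.11]{CM}. The second case is reduced to the first by means of the identity
\begin{equation}\label{eq:const}
\cA_0=\cF(\cB)_0^{G(\cA)}
\end{equation}
of~\cite[thm.\ 4.10]{CM}. The first case is deduced from the classification of subsystems by Carpi and Conti~\cite[thm.\ 3.4]{CC2}, a deep result which rests on nets of subfactors and half-sided modular inclusions. We know of no other proof.

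\medskip
Here we obtain all three statements from two simple observations.

The first is that a gauge transformation need not be the same at every scale. If $G(\cB)$ is normal in $G(\cA)$, any function $\lambda\to\gamma_\lambda\in G(\cA)$ acts on the scaling algebra. Given an element of this algebra, we choose at each scale the transformation which moves it most. Since an average is bounded by a maximum, it follows at once that $\cA_0$ is the fixpoint net of $\cB_0$ under these transformations. No limit has to be exchanged with an integral, and that exchange is the reason for assuming convergence in~\cite{CM}.

The second is that a subsystem which is already given as the fixpoints of some symmetries does not need to be classified. The symmetries extend to the field net, because the latter is unique. They lie in a compact group, by the split property. Equation~\eqref{eq:main} then follows by comparing multiplicities.

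\medskip
The extension of symmetries to the field net is treated in general in~\cite{BDLR}. It was combined with the compactness theorem of Doplicher and Longo~\cite{DL} in the proof of~\cite[thm.\ 3.1]{CC1}, in order to show that certain field nets have no sectors; see also~\cite[sec.\ 2]{Mu}. Proposition~\ref{prop:lift} is an adaptation of that idea, and arguments akin to lemma~\ref{lem:count} appear in~\cite[sec.\ 4]{CDR}. The action of constant gauge transformations, the scalewise average, and the use of dominated convergence for~\eqref{eq:const} come from~\cite{CM}. Testing invariance on varying group elements is a familiar device for ultraproducts, but its use for scaling algebras seems to be new. No result of~\cite{CM, CC1, CC2} is used in the proofs of our theorems.

\medskip
The paper is organized as follows. In section~\ref{sec:scaling} we describe $\cA_0$ as a fixpoint net and recover~\eqref{eq:const}. In section~\ref{sec:DR} we prove~\eqref{eq:main}. Section~\ref{sec:final} contains some consequences.

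\section{Scaling limit and gauge transformations}\label{sec:scaling}

We begin with terminology. A \emph{net} $\cF$ is an irreducible graded-local net of von Neumann algebras over the double cones of four-dimensional Minkowski space, acting on its vacuum Hilbert space $\cH_\cF$. It has a vacuum vector $\Omega$, a grading unitary $k$ and a Bose part $\cF^b$. It is covariant under a positive energy representation $U$ of $\Gamma$, which may be the translation group or the covering of the Poincar\'e group. An \emph{observable net} is a local, Haag dual net on a separable Hilbert space. Its \emph{sectors} are the classes of irreducible covariant DHR representations with finite statistics.

The vacuum is separating for the local algebras.\footnote{If $X\in\cF(O)$ and $X\Omega=0$, the Bose and Fermi parts $X_\pm$ also annihilate $\Omega$. For local $Y$, graded locality gives $X_\pm U(x)Y\Omega=0$ for $x$ in an open set, and the spectrum condition extends this to all $x$. Hence $X_\pm=0$.} We may therefore identify a subnet with its restriction to the subspace which it generates from $\Omega$.

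\begin{Definition}
A \emph{symmetry} of $\cF$ is a unitary $V$ with $V\Omega=\Omega$ and $V\cF(O)V^*=\cF(O)$ for all $O$. It is \emph{internal} if it commutes with $U$.
\end{Definition}

Every symmetry commutes with $k$, since by clustering $\cF^b(O)$ consists precisely of the elements of $\cF(O)$ commuting with $\cF(O')$.

\medskip
Throughout, as in~\cite{CM}, $\cA\subset\cB$ is an inclusion of Poincar\'e covariant observable nets with $\cF(\cA)=\cF(\cB)$. Thus $G:=G(\cB)$ is a closed subgroup of $K:=G(\cA)$. We write $\beta_h=\Ad h$ for $h\in K$, and $\omega$ for the vacuum state.

The scaling algebra $\uFF(O)$ of $\cF(\cB)$ is the C$^*$-algebra of bounded functions $\lambda\to\uF_\lambda\in\cF(\cB)(\lambda O)$, $\lambda>0$, on which $\Gamma$ and $G$ act continuously in the supremum norm~\cite{BV, DMV}. Here $(\Lambda,x)\in\Gamma$ acts on $\uF_\lambda$ by $\Ad U(\Lambda,\lambda x)$, and $g\in G$ by $\beta_g$. The functions with values in $\cA$ and in $\cB$ form the scaling algebras $\uAA(O)\subset\uBB(O)$ of these nets. We fix a scaling limit state
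\[
\underline\omega_0(\uF)=\lim_\kappa\omega(\uF_{\lambda_\kappa}),\qquad\lambda_\kappa\to0,
\]
with GNS triple $(\pi_0,\cH_0,\Omega_0)$. By passing to a subnet of $(\lambda_\kappa)$, every scaling limit state of $\cB$ is seen to be the restriction of such a state. The scaling limit nets $\cA_0\subset\cB_0\subset\cF(\cB)_0$ are the weak closures of the images under $\pi_0$ of $\uAA(O)$, $\uBB(O)$ and $\uFF(O)$. Averaging over the norm continuous action of $G$ gives~\cite[sec.\ 5]{DMV}
\begin{equation}\label{eq:B0}
\cB_0=\cF(\cB)_0^{G}.
\end{equation}

Let $\uK$ be the group of all functions $\gamma:\mathbb R_+\to K$, with no regularity required. It contains $K$ as the constant functions.

\begin{Lemma}\label{lem:action}
If $G$ is normal in $K$, the formula
\[
V_0(\gamma)\pi_0(\uF)\Omega_0:=\pi_0(\ub_\gamma\uF)\Omega_0,\qquad(\ub_\gamma\uF)_\lambda:=\beta_{\gamma_\lambda}(\uF_\lambda),
\]
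defines an action of $\uK$ by internal symmetries of $\cF(\cB)_0$, which leaves $\cB_0$ globally invariant and $\cA_0$ pointwise fixed.
\end{Lemma}

\begin{proof}
The map $\ub_\gamma$ is isometric, preserves localization and commutes with the action of $\Gamma$. It also preserves $G$-continuity, because
\[
\|\ub_g\ub_\gamma\uF-\ub_\gamma\uF\|\le\sup_{h\in K}\|\ub_{h^{-1}gh}\uF-\uF\|,\qquad g\in G,
\]
and, $K$ being compact, $h^{-1}gh\to e$ in $G$ uniformly in $h$ as $g\to e$. So $\ub_\gamma$ is an automorphism of each $\uFF(O)$. It preserves $\underline\omega_0$, fixes the elements of $\uAA(O)$ and, by normality of $G$, maps $\uBB(O)$ onto itself.
\end{proof}

Following~\cite{CM, BDM}, $\cB$ is said to have a \emph{convergent scaling limit} if there is a net of C$^*$-subalgebras $\hBB(O)\subset\uBB(O)$ such that $\lim_{\lambda\to0}\omega(\uF_\lambda)$ exists for all $\uF\in\hBB$, and $\pi_0(\hBB(O))''=\cB_0(O)$ for all scaling limit states. Part (b) of the next result is~\cite[thm.\ 4.10]{CM}. Only part (a) will be needed later.

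\begin{Theorem}\label{thm:fix}
Let $G$ be normal in $K$.
\begin{itemize}
\item[(a)] One has $\cA_0=\cB_0^{\uK}=\cF(\cB)_0^{\uK}$.
\item[(b)] If $\cB$ has a convergent scaling limit and $\hBB$ is $K$-invariant, then $\cA_0=\cF(\cB)_0^{K}$.
\end{itemize}
\end{Theorem}

\begin{proof}
(a) For $\uF\in\uFF(O)$ put $(\uE\uF)_\lambda:=\int_K dh\,\beta_h(\uF_\lambda)$, a weak integral with respect to normalized Haar measure. The average is contractive and commutes with $\Gamma$, so $\uE\uF\in\uAA(O)$. Let $\gamma_\lambda\in K$ be a point at which the continuous function $f_\lambda(h):=\|(\uF_\lambda-\beta_h(\uF_\lambda))\Omega\|$ is maximal. Then
\begin{equation}\label{eq:max}
\|(\uF-\uE\uF)_\lambda\Omega\|\le\int_K dh\,f_\lambda(h)\le f_\lambda(\gamma_\lambda),
\end{equation}
and in the limit
\begin{equation}\label{eq:key}
\|\pi_0(\uF-\uE\uF)\Omega_0\|\le\|(1-V_0(\gamma))\pi_0(\uF)\Omega_0\|.
\end{equation}

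Now let $X\in\cF(\cB)_0(O)$ be $\uK$-invariant. Since $V_0(\gamma)$ fixes $X\Omega_0$, the right hand side of~\eqref{eq:key} is at most $2\|(\pi_0(\uF)-X)\Omega_0\|$. By Kaplansky's theorem there is a bounded sequence $\uF_n\in\uFF(O)$ with $\pi_0(\uF_n)\Omega_0\to X\Omega_0$, and therefore also $\pi_0(\uE\uF_n)\Omega_0\to X\Omega_0$. A weak limit point $Y\in\cA_0(O)$ of the bounded sequence $\pi_0(\uE\uF_n)$ satisfies $Y\Omega_0=X\Omega_0$, so $X=Y$. Thus $\cF(\cB)_0^{\uK}\subset\cA_0$, while $\cA_0\subset\cB_0^{\uK}$ by lemma~\ref{lem:action}.

(b) For $\uF\in\hBB(O)$, the uniformly bounded functions $f_\lambda$ converge pointwise, as $\lambda\to0$, to $f(h):=\|(1-V_0(h))\pi_0(\uF)\Omega_0\|$. Dominated convergence, applied along each sequence of scales tending to $0$, gives $\int f_\lambda\to\int f$. Since $\int f\le f(h)$ for some $h\in K$, the first inequality in~\eqref{eq:max} yields~\eqref{eq:key} with a constant $\gamma$. A $K$-invariant $X$ lies in $\cB_0(O)$ by~\eqref{eq:B0}, so the $\uF_n$ above can be taken in $\hBB(O)$, and the same argument gives $X\in\cA_0(O)$.
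\end{proof}

\section{Doplicher-Roberts reconstruction in the limit}\label{sec:DR}

\subsection{General properties}

We first list the assumptions made in~\cite[def.\ 4.6]{CM}, and the known facts that we use.

\begin{Definition}\label{def:prop}
A net $\cF$ has \emph{trivial superselection structure} if:
\begin{itemize}
\item[(i)] $\Omega$ is cyclic and separating for each $\cF(O)$;
\item[(ii)] twisted duality holds: $\cF(O)=Z^*\cF(O')'Z$, where $Z=(1+ik)/(1+i)$;
\item[(iii)] $\cF$ is Poincar\'e covariant with geometric modular action, so that in particular the modular group of a wedge algebra is given by the boosts of that wedge;
\item[(iv)] whenever $\bar O_1\subset O_2$, there is a type I factor between $\cF(O_1)$ and $\cF(O_2)$;
\item[(v)] besides the vacuum, $\cF^b$ has at most one class of irreducible DHR representations, which is then fermionic with finite statistics, and every DHR representation of $\cF^b$ is a direct sum of irreducible ones.
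\end{itemize}
\end{Definition}

By (i) and (iv), some type I factor has $\Omega$ as a cyclic and separating vector, so $\cH_\cF$ is separable.

A \emph{normal field system} for an observable net $\cD$ consists of a net $\cF$, a compact group $L\ni k$ of internal symmetries, and a representation $\pi$ of $\cD$ with $\pi(\cD(O))=\cF(O)^L$. The $L$-invariant vectors are required to carry the vacuum representation of $\cD$ and to be cyclic for each $\cF(O)$. The system is \emph{complete} if every sector of $\cD$ occurs in $\pi$.

\begin{itemize}
\item[(F1)] Every observable net $\cD$ has a complete normal field system $(\cF(\cD),G(\cD),\pi)$. Any two are related by a unitary which intertwines the representations of $\cD$ and carries the local algebras and the group of one onto those of the other~\cite[thm.\ 3.5, sec.\ 6]{DR}. (Borchers' property B, assumed in~\cite{DR}, is supplied by the appendix of~\cite{Rob}.)
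\item[(F2)] A normal field system satisfies twisted duality, and $\pi$ is a direct sum of sectors. Each sector $\xi$ which occurs has multiplicity equal to its statistical dimension $d(\xi)<\infty$, and the Bose sectors make up the subspace $k=1$~\cite[thm.\ 3.6]{DR}. The fixpoint net of a net satisfying twisted duality, under a compact group of internal symmetries containing $k$, is Haag dual~\cite{DHR}, \cite[sec.\ 3]{CDR}.
\item[(F3)] An inclusion $\cD_1\subset\cD_2$ of observable nets extends to an inclusion $\cF(\cD_1)\subset\cF(\cD_2)$ preserving the vacuum and the grading~\cite[thm.\ 3.5]{CDR}.
\end{itemize}

As in~\cite{CM}, we assume from now on that $\cA_0$ and $\cB_0$ are observable nets. Then (F3) gives $\cF(\cA_0)\subset\cF(\cB_0)$, and~\eqref{eq:main} means that this inclusion is onto. Moreover, by~\cite[sec.\ 5]{DMV}, there is a closed subgroup $H\subset G(\cB_0)$ such that
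\begin{equation}\label{eq:H}
\cF(\cB)_0=\cF(\cB_0)^H.
\end{equation}

\subsection{Fixpoints of symmetries}

The following lemma is essentially due to Doplicher and Longo~\cite[thm.\ 10.4]{DL}. We include a direct proof, which does not require the split inclusions to be standard.

\begin{Lemma}\label{lem:compact}
If $\cF$ satisfies (i) and (iv), its group of symmetries is strongly compact. If it also satisfies (iii), every symmetry is internal.
\end{Lemma}

\begin{proof}
Choose a type I factor $\cN$ with $\cF(O_1)\subset\cN\subset\cF(O_2)$. Multiplication $\cN\times\cN'\to B(\cH_\cF)$ is jointly weakly continuous on bounded sets, as one checks on product vectors. Let $(V_\nu)$ be a generalized sequence of symmetries converging weakly to $T$, and let $x\in\cF(O_1)$, $y\in\cF(O_2)'$. We may assume that $x_\nu:=V_\nu xV_\nu^*\in\cN$ and $y_\nu:=V_\nu yV_\nu^*\in\cN'$ converge weakly, to $\tilde x$ and $\tilde y$ say. Then
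\[
\langle x\Omega,y\Omega\rangle=\lim_\nu\langle\Omega,x_\nu^*y_\nu\Omega\rangle=\langle\tilde x\Omega,\tilde y\Omega\rangle=\langle Tx\Omega,Ty\Omega\rangle.
\]
By (i) this gives $T^*T=1$, and the same argument for $V_\nu^*$ gives $TT^*=1$. Hence the convergence is $*$-strong and $T$ is a symmetry. The symmetries therefore form a weakly closed subset of the unit ball, on which the weak and strong topologies agree.

A symmetry preserves $\Omega$ and all wedge algebras, so it commutes with their modular groups. Under (iii) these generate the range of $U$.
\end{proof}

\begin{Proposition}\label{prop:lift}
Let $\cD$ be an observable net and $\Sigma$ any set of internal symmetries of $\cD$. Let $\cF$ be either $\cF(\cD)$ or its Bose part, and suppose that $\cF$ satisfies (i)--(iv). Then $\cD^\Sigma=\cF^M$ for a compact group $M\ni k$ of internal symmetries of $\cF$.
\end{Proposition}

\begin{proof}
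Let $v\in\Sigma$. Composition with $\Ad v$ permutes the sectors of $\cD$ and fixes the vacuum sector. Hence $(\cF(\cD),G(\cD),\pi\circ\Ad v)$ is again a complete normal field system. By (F1) there is a unitary $V$ which normalizes $G(\cD)$ and each $\cF(\cD)(O)$, and satisfies
\[
V\pi(D)V^*=\pi(vDv^*),\qquad D\in\cD.
\]
It preserves the space $\cH_\cD$ of $G(\cD)$-invariant vectors, and by irreducibility it agrees there with $v$ up to a phase. After removing this phase, $V$ is a symmetry of $\cF(\cD)$. It commutes with $k$, so in either case it gives a symmetry of $\cF$ extending $v$.

Let $M$ be the group of all symmetries of $\cF$ which commute with $\cD^\Sigma$. It is closed, hence compact and internal by lemma~\ref{lem:compact}. It contains the symmetries given by $G(\cD)$, so $k\in M$ and $\cF^M\subset\cD$. It also contains an extension of every $v\in\Sigma$, so $\cF^M\subset\cD^\Sigma$. The opposite inclusion holds by the definition of $M$.
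\end{proof}

\begin{Lemma}\label{lem:count}
Let $\cF$ satisfy (i)--(iv), and let $\cD=\cF^L$ for a compact group $L\ni k$ of internal symmetries. If the inclusion $\cD\subset\cF$ extends to an inclusion $\cF(\cD)\subset\cF$, then $\cF(\cD)=\cF$. If $\cF$ is local, the same holds with $\cF(\cD)^b$ in place of $\cF(\cD)$.
\end{Lemma}

\begin{proof}
The pair $(\cF,L)$ gives a normal field system for $\cD$. By (F2), $\cH_\cF$ is a direct sum of sectors $\xi$ of $\cD$, each occurring at most $d(\xi)$ times. The subspace $\cH_{\cF(\cD)}$ already contains every sector $d(\xi)$ times. As $d(\xi)$ is finite, the two spaces coincide. Twisted duality of both nets now gives
\[
\cF(O)=Z^*\cF(O')'Z\subset Z^*\cF(\cD)(O')'Z=\cF(\cD)(O).
\]
If $\cF$ is local, only Bose sectors occur in $\cH_\cF$. Each of them occurs $d(\xi)$ times in the vacuum space of the Haag dual net $\cF(\cD)^b$, and the same argument applies.
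\end{proof}

\subsection{Equality of the field nets}

We can now prove the main result. Case (a) contains~\cite[cor.\ 4.11]{CM}, without property (v) and without any convergence assumption. Case (b) contains~\cite[thm.\ 4.7]{CM}, where $Q$ is required to be compact.

\begin{Theorem}\label{thm:main}
Let $\cA\subset\cB$ satisfy the standing assumptions, and let $\cF(\cB_0)$ have properties (i)--(iv). Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $G(\cB)$ is normal in $G(\cA)$;
\item[(b)] $\cF(\cB_0)$ has property (v), and $\cA_0=\cF(\cB)_0^Q$ for some group $Q$ of internal symmetries of $\cF(\cB)_0$.
\end{itemize}
Then $\cF(\cA_0)=\cF(\cB_0)$, and $\cA_0$ is the fixpoint net of $\cF(\cB_0)$ under a compact group of internal symmetries.
\end{Theorem}

\begin{proof}
Put $\cF:=\cF(\cB_0)$. It is enough to show that $\cA_0=\cF^M$ for a compact group $M\ni k$ of internal symmetries. Indeed, $\cF(\cA_0)\subset\cF$ by (F3), and lemma~\ref{lem:count} then gives equality.

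(a) By theorem~\ref{thm:fix}(a), $\cA_0=\cB_0^{\uK}$. Apply proposition~\ref{prop:lift} with $\cD=\cB_0$.

(b) Let $\cD$ be the Bose part of $\cF(\cB)_0$. The group $Q$ commutes with $k$ and $\cA_0\subset\cD$, so $\cA_0=\cD^Q$. By~\eqref{eq:H}, $\cD=\cF^L$ with $L=H\cup kH$. In particular $\cD\subset\cF^b$ is an inclusion of observable nets, and (F3) gives $\cF(\cD)\subset\cF(\cF^b)$.

Property (v) says that $\cF(\cF^b)=\cF$, except when $\cF$ is local and has one fermionic sector, in which case $\cF(\cF^b)^b=\cF$. Lemma~\ref{lem:count} therefore gives $\cF=\cF(\cD)$, or $\cF=\cF(\cD)^b$ in the exceptional case. Apply proposition~\ref{prop:lift} with $\Sigma=Q$.
\end{proof}

\section{Final comments}\label{sec:final}

In the discussion after~\cite[cor.\ 4.11]{CM} it is left open whether, for a scaling limit which is not convergent, $\cA_0$ is still the fixpoint net of $\cF(\cB)_0$ under a compact group, possibly larger than the closure of $G(\cA)$. In the situation of theorem~\ref{thm:main}(a) the answer is positive. The net $\cF(\cB)_0$ inherits (i) and (iv) from $\cF(\cB_0)$, see~\cite[sec.\ 2]{CC2}. The strong closure of $V_0(\uK)$ is then compact by lemma~\ref{lem:compact}, and its fixpoint net is $\cA_0$ by theorem~\ref{thm:fix}(a).

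\medskip
The result on Noether currents in~\cite[thm.\ 4.12]{CM} uses convergence of the scaling limit only through~\eqref{eq:main}. That hypothesis, together with the invariance of $\hBB$, can thus be omitted there as well.

\medskip
If $G(\cB)$ is not normal in $G(\cA)$, scale dependent gauge transformations need not preserve $\cB_0$. We do not know whether~\eqref{eq:main} then follows from (i)--(v) alone.

\begin{thebibliography}{99}
\bibitem{BDM}H. Bostelmann, C. D'Antoni, G. Morsella, On dilation symmetries arising from scaling limits, arXiv:0812.4762.
\bibitem{BDLR}D. Buchholz, S. Doplicher, R. Longo, J. E. Roberts, Extensions of automorphisms and gauge symmetries, Comm. Math. Phys. 155 (1993), 123--134.
\bibitem{BV}D. Buchholz, R. Verch, Scaling algebras and renormalization group in algebraic quantum field theory, Rev. Math. Phys. 7 (1995), 1195--1239.
\bibitem{CC1}S. Carpi, R. Conti, Classification of subsystems for local nets with trivial superselection structure, Comm. Math. Phys. 217 (2001), 89--106.
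\bibitem{CC2}S. Carpi, R. Conti, Classification of subsystems for graded-local nets with trivial superselection structure, Comm. Math. Phys. 253 (2005), 423--449.
\bibitem{CDR}R. Conti, S. Doplicher, J. E. Roberts, Superselection theory for subsystems, Comm. Math. Phys. 218 (2001), 263--281.
\bibitem{CM}R. Conti, G. Morsella, Scaling limit for subsystems and Doplicher-Roberts reconstruction, arXiv:0808.1141. Statement numbers refer to the arXiv version.
\bibitem{DMV}C. D'Antoni, G. Morsella, R. Verch, Scaling algebras for charged fields and short-distance analysis for localizable and topological charges, Ann. Henri Poincar\'e 5 (2004), 809--870.
\bibitem{DHR}S. Doplicher, R. Haag, J. E. Roberts, Fields, observables and gauge transformations I, Comm. Math. Phys. 13 (1969), 1--23.
\bibitem{DL}S. Doplicher, R. Longo, Standard and split inclusions of von Neumann algebras, Invent. Math. 75 (1984), 493--536.
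\bibitem{DR}S. Doplicher, J. E. Roberts, Why there is a field algebra with a compact gauge group describing the superselection structure in particle physics, Comm. Math. Phys. 131 (1990), 51--107.
\bibitem{Mu}M. M\"uger, On charged fields with group symmetry and degeneracies of Verlinde's matrix $S$, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 71 (1999), 359--394.
\bibitem{Rob}J. E. Roberts, Localization in algebraic field theory, Comm. Math. Phys. 85 (1982), 87--98.
\end{thebibliography}
\end{document}
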